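# Exact Ising Limit of the Diffusive Majority Vote Model and the Advantage of Slow Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Diffusive Majority Vote model in the limit of high density and slow diffusion, on hypercubic lattices of dimension $d\ge2$. We prove that the stationary law of the node majorities converges to the nearest-neighbor Ising model, with a coupling and a field given in closed form. For weak fields the result is uniform in the lattice size, so the thermodynamic limit may be taken first. For equal diffusion probabilities we obtain an exact asymptotic formula for the threshold density and, on the square lattice, the limiting order parameter. For unequal probabilities the field points toward the opinion that diffuses *less*, and the magnetization can be arbitrarily close to saturation in that direction. The dominance of the faster opinion, inferred earlier from simulations, is therefore not a general property of the model.

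## I. Introduction

We study the Diffusive Majority Vote (DMV) model of Lima *et al.* [1], in which random walkers sharing a node follow the noisy majority rule of Ref. [2]. The control variable is the density $\rho$, and the two opinions hop with probabilities $D_+$ and $D_-$. Simulations at one noise value led to two conclusions in Ref. [1]. For $D_+=D_-$ there is a threshold density with Ising exponents. For $D_+\neq D_-$ the threshold disappears and the faster opinion dominates.

The first question is how the model is related to the Ising model. Ising behavior is expected for many irreversible systems with inversion symmetry [3], and kinetic Ising models have been derived by formal expansion from weakly coupled bistable maps [4]. The conserved density complicates this picture: recent renormalization group work predicts that it changes the universality class in $d=3$, though not in $d=2$ [5]. Rigorous results exist for the sedentary majority vote on trees [6]. For the DMV we know of no formula for the threshold and no theorem on the stationary magnetization.

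A second question is whether mobility is always an advantage. In competition models, heterogeneous habitats favor the slower species [7], while number fluctuations can favor the faster one [8,9]. The DMV has a homogeneous habitat and strong fluctuations. However, walkers accumulate where they move slowly [10], and a crowded node rarely changes its majority.

We answer both questions for $\rho\to\infty$ with $\rho D_\pm$ of order one. Section II defines the model and the limit, Sec. III gives the results and their proofs, and Sec. IV states our conclusions and what remains open.

## II. Model and Scaling

### The DMV model

We place $W=\rho N$ walkers with spins $\pm1$ on a periodic lattice of $N=L^d$ nodes, with $L\ge3$ and $d\geq 2$. Each node has $z=2d$ neighbors. The noise parameter is $0<q<1/2$, and $0<D_\pm<1$. A time step has two stages.

1. **Reaction.** Let $n_x$ be the number of walkers at $x$, $S_x$ their total spin, and $s_x=\operatorname{sgn}S_x\in\{-1,0,1\}$ the node majority. Each walker at $x$ independently takes the spin $\pm1$ with probability $[1\pm(1-2q)s_x]/2$.
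2. **Diffusion.** Each walker of spin $\pm1$ independently hops, with probability $D_\pm$, to a uniformly chosen neighbor.

These are the rules of Ref. [1], with each stage performed synchronously and with their $\omega_\pm$ read as the probability of taking the value $\pm1$. We record $(n,s)$ after the diffusion stage. The chain has a unique stationary law, which is translation invariant, and $\mathbb P,\mathbb E$ refer to the stationary process.

We set

$$
\theta=1-2q,\quad b=2\sqrt{q(1-q)},\quad \lambda=1-b,\quad
D=\frac{D_++D_-}{2},\quad \kappa=\theta\,\frac{D_+-D_-}{D_++D_-}.
$$

Given the present state, the walkers take their next step independently. A walker at $x$ hops with probability

$$a_x=D(1+\kappa s_x).$$

### Observables and scaling limit

The magnetization $m$ is the mean spin per walker, and it satisfies $|\mathbb Em|\le\theta$. We also use $\bar s=N^{-1}\sum_xs_x$. At fixed $q$, we let $\rho\to\infty$ with

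$$
\frac{\theta^2\rho D}{zb}\to K\in(0,\infty),\qquad -\lambda\rho\kappa\to h\in\mathbb R. \tag{1}
$$

The Ising model with coupling $K$ and field $h$ has weight $\exp(K\sum_{\langle xy\rangle}s_xs_y+h\sum_xs_x)$. Its critical coupling is $K_c$, its magnetization is $m_I(K,h)$, and $m^*(K)=m_I(K,0^+)$. It is reversible for the generator

$$
\mathcal L_{K,h}F(s)=\sum_xe^{-Ks_x\sum_{y\sim x}s_y-hs_x}\,[F(s^x)-F(s)],
$$

where $s^x$ is $s$ with the spin at $x$ reversed. We use two known facts on $\mathbb Z^d$.

* **(I1)** A translation-invariant law under which $\mathcal L_{K,h}F$ has zero mean for every local $F$ is a Gibbs state [11].
* **(I2)** The Gibbs state is unique if $h\ne0$, or if $h=0$ and $K\le K_c$ [12,13]. For $h=0$, every translation-invariant Gibbs state is a mixture of the two ergodic states $\mu^\pm$ [14].

## III. Results and Discussion

**Theorem.** *Take the limit (1).*

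*(a) For fixed $L$, the stationary law of $s$ converges to the periodic Ising model with coupling $NK/(N-\lambda)$ and field $(N-1)h/(N-\lambda)$.*

*(b) There is $\eta_d>0$, depending only on $d$, with the following property. Let $L\to\infty$ together with $\rho$. If $|h|<\lambda\eta_d$, the growth of $L$ is arbitrary. For other $h$, assume $L\le\exp(\rho^{1/6})$. Then every local limit point of the law of $s$ is a translation-invariant Gibbs state with parameters $(K,h)$.*

*(c) In both cases, $m-\theta\bar s\to0$ in probability.*

Where the Gibbs state is unique, part (b) gives

$$m\to\theta\,m_I(K,h)\quad\text{in probability}. \tag{2}$$

Indeed, by convexity the mean square deviation of $\bar s$ from $m_I$ is at most that of the average over a fixed block, and the latter is small for a large block.

### Equal diffusion probabilities

Here $h=0$, and $K=K_c$ corresponds to the density

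$$
\rho^*=\frac{4dK_c\sqrt{q(1-q)}}{(1-2q)^2\,D}. \tag{3}
$$

Let $D\to0$ with $\rho/\rho^*$ fixed, and let $L\to\infty$ at any rate. For $\rho/\rho^*\le1$, Eq. (2) gives $m\to0$. For $\rho/\rho^*>1$, inversion symmetry and (I2) identify the limit as $(\mu^++\mu^-)/2$, which has long-range order.

At fixed $L$, parts (a) and (c) show that the order parameter, susceptibility and Binder cumulant measured in Ref. [1] converge to $\theta$, $\theta^2$ and $1$ times their Ising values.

Equation (3) increases with $q$ and decreases with $D$, as observed in Ref. [1]. Table I extrapolates it to the simulated parameters. It has no fitted constant and falls 14% and 7% below the measured thresholds.

| Lattice | $K_c$ | Eq. (3) | Simulation [1] |
|---|---|---|---|
| Square | $\frac12\ln(1+\sqrt2)$ | 3.305 | 3.862(5) |
| Cubic | 0.221655 [15] | 2.494 | 2.692(5) |

*Table I. Thresholds for $q=0.1$ and $D=0.5$. This value of $D$ is outside the asymptotic regime, so the comparison is only indicative.*

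### Unequal diffusion probabilities

The field in Eq. (1) has the sign of $D_--D_+$, and $m_I$ has the sign of $h$. Hence Eq. (2) says that **the slower opinion dominates**.

This is also a statement about fixed parameters. Given $q$, $d$ and $\epsilon>0$, choose $0<h<\lambda\eta_d$ and then $K$ so large that $m_I(K,h)>1-\epsilon$. Since $L$ may grow at any rate in (b), there are a finite density and probabilities $0<D_+<D_-$ for which

$$\liminf_{L\to\infty}\mathbb Em>(1-\epsilon)\,\theta .$$

The slower opinion thus comes arbitrarily close to the largest magnetization that the noise allows. A relative difference of order $1/\rho$ between $D_+$ and $D_-$ suffices.

Taking $L\to\infty$, then the limit (1), and finally $h\to0^\pm$, we obtain the spontaneous magnetization $\pm\theta m^*(K)$. On the square lattice, Yang's formula [16] gives

$$
\theta m^*=(1-2q)\left[1-\sinh^{-4}\!\left(2K_c\,\rho/\rho^*\right)\right]^{1/8}\qquad(\rho>\rho^*).
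$$

At $\rho=\rho^*$ the limiting magnetization is of order $|h|^{1/15}$ [17]. The limiting equation of state therefore has the exponents $\beta=1/8$ and $\delta=15$ exactly.

The mechanism is as follows. A node with mean population $\bar n$ loses its majority with probability roughly $e^{-\lambda\bar n}$. Walkers arriving from opposed neighbors raise this probability, which produces $K$. Also $\bar n\approx\rho(1-\kappa s_x)$, so slow nodes are more populated, which produces $h$. The difficulty is that $e^{-\lambda\bar n}$ is sensitive to changes of order one in $\bar n$, while the opinions feed back on the density at all length scales. The rest of this section proves the Theorem.

### Random-walk kernels

Write

$$
\Delta f(x)=\frac1z\sum_{y\sim x}[f(y)-f(x)],\qquad 
|\nabla f|^2(x)=\frac1z\sum_{y\sim x}[f(y)-f(x)]^2,\qquad k=1+D\Delta ,
$$

and $f\cdot n=\sum_xf(x)n_x$. By Eq. (1), $D\asymp1/\rho$ and $\kappa=O(1/\rho)$. We take $\rho$ large. Constants $c,C>0$ do not depend on $\rho$ or $L$. Set

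$$T=\lceil\exp\rho^{1/5}\rceil,\qquad \varepsilon=(1-\lambda/N)^W\in[e^{-2\rho},e^{-\lambda\rho}].$$

A quantity is *negligible* if it is $O(e^{-c\rho}\varepsilon)$. Multiplication by a power of $T$ preserves this property.

The lattice is *small* if $L\le\exp\rho^{1/6}$ and *large* otherwise. By passing to subsequences we treat the two cases separately. On large lattices the hypothesis gives $\rho|\kappa|\le\eta_d$.

**Lemma 1.** *Let $f_{t+1}=f_t+D(1+\kappa\sigma_t)\Delta f_t$, where the $\sigma_t$ are arbitrary functions with $|\sigma_t|\le1$. In both the $\ell^1$ and $\ell^\infty$ norms,*

$$\|f_T-k^Tf_0\|\le C\rho^{-4/5}\|f_0\|,\qquad\|\nabla f_T\|\le T^{-1/3}\|f_0\|.$$

*Proof.* The lazy walk satisfies the standard bounds $\|\nabla k^t\|\le C(1+Dt)^{-1/2}$ and $\|\Delta k^t\|\le C(1+Dt)^{-1}$. Duhamel's formula is

$$f_t=k^tf_0+D\kappa\sum_{u<t}k^{t-1-u}(\sigma_u\Delta f_u).$$

Let $M=\max_{t\le T}(1+Dt)\|\Delta f_t\|$. Applying $\Delta$ gives $M\le C\|f_0\|+C|\kappa|M\ln T$. Since $|\kappa|\ln T=O(\rho^{-4/5})$, we get $M\le C\|f_0\|$. Inserting this in Duhamel's formula gives the first bound. Applying $\nabla$ gives $\|\nabla f_T\|\le C(DT)^{-1/2}\|f_0\|$, which implies the second. ∎

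We will also use $\max f-\min f\le C\|\nabla f\|_1$.

### Density fluctuations

The next lemma makes the Theorem uniform in $L$. It is a particle analogue of the duality estimates for nearly equal diffusivities [18,19], here with exponents of order $\rho$. The auxiliary convex function in the proof follows the Bellman function method [20].

**Lemma 2.** *There is $\eta_d>0$ such that, on large lattices with $\rho|\kappa|\le\eta_d$, every deterministic probability vector $w$ with $\|\nabla w\|_1\le2T^{-1/3}$ satisfies*

$$\mathbb E\exp\big(4\min\{|w\cdot n-\rho|,\,4\rho\}\big)\le C.$$

*Proof.* Constants in this proof depend only on $d$. Put $R=\rho^2$ and $p=\pm16\rho$. Let $\phi(y)\propto(1+1/R)^{-|y|}$ be a probability vector, where $|y|$ is the graph distance to the origin. For $u\ge0$ define

$$\phi_u=k^u\phi,\qquad A_u=\rho+\phi_u*n,\qquad B_u=\phi_u*(sn).$$

Then $|B_u|\le A_u$ and $(A_{u+1},B_{u+1})=(kA_u,kB_u)$. The values of $\phi_u$ at neighboring nodes differ by at most a factor $1+1/R$. So $A_u$ changes by a factor $1+O(1/R)$ under a unit step in space, in time or in $u$. Because $|p|/R\to0$, the factor $A_u^{p-2}$ is constant up to $1+o(1)$ in the Taylor expansions below.

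With all functions evaluated at the origin, set

$$Z_u=\mathbb EA_u^p,\qquad X_u=D\,\mathbb E\,A_u^{p-2}|\nabla A_u|^2,\qquad Y_u=D\,\mathbb E\,A_u^{p-2}|\nabla B_u|^2 .$$

*Dissipation in $u$.* The variance of $f$ under one step of $k$ is at least $D(1-D)|\nabla f|^2$. Translation invariance and Taylor's formula give

$$Z_u-Z_{u+1}=\mathbb E\big[k(A_u^p)-(kA_u)^p\big]\ge cp^2X_u .$$

Thus $Z_u$ decreases to $(2\rho)^p$, and $\sum_uX_u\le CZ_0/p^2$.

Next consider $\Psi=A^{p-2}B^2+8A^p$ on the convex cone $|B|\le A$. It satisfies $0\le\Psi\le9A^p$, and its Hessian is at least

$$A^{p-2}\big[2\,dB^2-4|p-2|\,|dA|\,|dB|+8p(p-1)\,dA^2\big]\ge A^{p-2}dB^2 .$$

The same argument gives $\mathbb E\Psi(A_u,B_u)-\mathbb E\Psi(A_{u+1},B_{u+1})\ge cY_u$. Hence $\sum_uY_u\le CZ_0$.

*One time step.* The conditional mean of $n(t+1)$ is $n+\Delta(an)$. So the conditional mean of $A_u(t+1)$ is $A_{u+1}+D\kappa\Delta B_u$. Its conditional variance is at most

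$$2D\,|\nabla\phi_u|^2*n\le2D\|\nabla\phi_u\|_\infty A_u/R .$$

Expand $A_u(t+1)^p$ about $A_{u+1}(t)$ to second order, and sum the linear term by parts. Stationarity and the Cauchy–Schwarz inequality give

$$
Z_u\le Z_{u+1}+C|\kappa|p^2\sqrt{X_{u+1}Y_u}+C\kappa^2p^2Y_u+\frac{Cp^2}{\rho R}\,D\|\nabla\phi_u\|_\infty Z_0 .
$$

In Fourier space, $\sum_uD\|\nabla\phi_u\|_\infty\le CN^{-1}\sum_{\xi\ne0}|\xi|^{-1}\le C$, where $\xi$ runs over the wave vectors in $(-\pi,\pi]^d$. This step uses $d\ge2$. Summing over $u$, we find

$$Z_0-(2\rho)^p\le C\big(|\kappa p|+\kappa^2p^2+1/\rho\big)Z_0 .$$

If $\eta_d$ is small enough, then $Z_0\le2(2\rho)^p$ for both signs of $p$.

*Passage to $w$.* Let $E=w\cdot(\phi*n)-\rho$. Jensen's inequality gives $\mathbb E(1+E/2\rho)^{\pm16\rho}\le2$. Since $1+y\le e^y$ always, and $1+y\ge e^{y/2}$ on $[0,2]$, we get $\mathbb Ee^{4\min\{|E|,4\rho\}}\le4$.

It remains to compare $w\cdot n$ with $w\cdot(\phi*n)$. We have $\|w-\phi*w\|_1\le CRT^{-1/3}$ and $n_x\le A_0(x)/\phi(0)\le CR^dA_0(x)$. By Minkowski's inequality, the $L^{16\rho}(\mathbb P)$ norm of $(w-\phi*w)\cdot n$ is at most $C\rho R^{d+1}T^{-1/3}\le1/e$. This difference therefore exceeds $1$ in absolute value with probability at most $e^{-16\rho}$, and the lemma follows. ∎

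**Lemma 3.** *There is $c_0>0$ such that $\mathbb P(n_x\notin[c_0\rho,8\rho])$ is negligible. Moreover,*

$$\mathbb Eb^{n_x}\le e^{o(\rho)}\varepsilon,\qquad\mathbb P(|n_x-\rho|>\rho^{3/4})\le e^{-c\sqrt\rho}.$$

*Proof.* For $0<|\psi|\le1$, put $f_0=\psi1_x$ and $f_{t+1}=f_t+D\Delta f_t+D|\kappa|\,|\Delta f_t|$. Each step is an average, with the hopping probability chosen in $[D(1-|\kappa|),D(1+|\kappa|)]$ to maximize the result. Thus $1+f_t\ge0$, and $f_t$ has the sign of $\psi$. Conditional independence of the walkers gives, by backward induction,

$$\mathbb E\big[(1+\psi)^{n_x(T)}\,\big|\,n(0),s(0)\big]\le\prod_y(1+f_T(y))^{n_y(0)} .$$

Lemma 1 shows that $f_T=\psi[1+O(\rho^{-4/5})]\,w$, where $w$ is a probability vector with $\|\nabla w\|_1\le2T^{-1/3}$.

On small lattices, $w=1/N+O(T^{-1/3})$. On large lattices, bound the product by $e^{f_T\cdot n(0)}$ and apply Lemma 2 on the event $\mathcal G=\{w\cdot n(0)\le5\rho\}$. In both cases,

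$$
\mathbb E\big[(1+\psi)^{n_x(T)};\mathcal G\big]\le e^{C\rho^{1/5}}(1+\psi/N)^W,\qquad\mathbb P(\mathcal G^c)\le Ce^{-16\rho}.
$$

The choice $\psi=-\lambda$ gives the bound on $\mathbb Eb^{n_x}$. The other claims are Chernoff bounds. For $n_x>8\rho$ take $\psi=1$. For deviations of size $\rho^{3/4}$ take $\psi=\pm\rho^{-1/4}$. For $n_x<c_0\rho$ fix $\psi\in(-1,-\lambda)$, use $(1+\psi/N)^W\le\varepsilon e^{(\psi+\lambda)\rho}$, and choose $c_0$ small. ∎

### Reversal of a node majority

Fix a finite set $V$ containing the origin. For fixed $L$, take the whole lattice. Let $Q$ be the ball of radius $2T$ about the origin. A configuration is *regular* if $c_0\rho\le n_y\le8\rho$ throughout $Q$. Let $\mathcal A$ be the event that the configuration at time $0$ is regular and has no tie in $Q$.

The *frozen process* starts from the same configuration and uses the same random numbers, but its reaction stage always uses $s=s(0)$. Given the initial state, its walkers are independent Markov chains. Their $t$-step kernel $p_t$ obeys

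$$a_xp_t(y,x)=a_yp_t(x,y). \tag{4}$$

Let $\hat S_x$ be the frozen spin sum at time $T+1$. Let $H(j)$ equal $1,\frac12,0$ for $j<0$, $j=0$, $j>0$, respectively. Define

$$\Phi_x=\mathbb E[H(s_x\hat S_x)\mid n(0),s(0)],\qquad v_x(y)=\frac{a_x}{D}\,p_T(y,x),\qquad v=v_0,$$

$$\Lambda=\sum_y\frac{n_yv(y)}{1-\lambda v(y)},\qquad\Gamma=\frac{1_{\mathcal A}}{\varepsilon}\prod_y(1-\lambda v(y))^{n_y},\qquad r=\sqrt{\frac q{1-q}} ,$$

where $n=n(0)$.

**Lemma 4.** *Uniformly on $\mathcal A$ and for $x\in V$, we have $\Lambda\asymp\rho$ and*

$$
\Phi_x=[1+o(1)]\,\frac{1+r}{2(1-r)}\,\frac{\varepsilon\,\Gamma}{\sqrt{2\pi b\Lambda}}\,
\exp\Big[\frac\Lambda\rho\Big(zK-Ks_x\sum_{y\sim x}s_y-hs_x\Big)\Big].
$$

*Proof.* By Eq. (4), $v\cdot n$ is an average of the numbers $a_yn_y/D$ over $Q$, so $v\cdot n\asymp\rho$. The $\ell^1$ part of Lemma 1, with $\sigma_t=s$, gives

$$\max v\le[1+o(1)]/N+CT^{-1/3}\le1/8 .$$

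Hence $\Lambda\asymp\rho$. For $x'$ at bounded distance from the origin, apply the $\ell^\infty$ part of Lemma 1 to $f_0=1_Q\,(an/D)\operatorname{sgn}(v_{x'}-v)$. With Eq. (4) this gives

$$\sum_yn_y|v_{x'}(y)-v(y)|\le C\rho T^{-1/3}. \tag{5}$$

Let $\pi^\pm_y$ be the probability that a walker starting at $y$ contributes $\pm1$ to $s_x\hat S_x$. At time $T$ such a walker is at $x$ or at a neighbor of $x$. Write $\tilde s_x=z^{-1}\sum_{y\sim x}s_y$, and note that $D_\pm=D+O(\rho^{-2})$. Equation (5) gives $\pi_y^\pm=\alpha^\pm v(y)+e_y^\pm$, with $\sum_yn_y|e_y^\pm|=o(1)$ and

$$\alpha^\pm=\frac{1\pm\theta}2(1-\kappa s_x)\mp\frac{D\theta}2(1-s_x\tilde s_x)+O(\rho^{-2}).$$

Now use $(1-q)r=q/r=b/2$ and $1/r-r=2\theta/b$. The conditional generating function is

$$G:=\mathbb E\big[r^{s_x\hat S_x}\mid n(0),s(0)\big]=[1+o(1)]\prod_y(1-\lambda_xv(y))^{n_y},$$

where

$$\lambda_x=\alpha^+(1-r)-\alpha^-(1/r-1)=\lambda(1-\kappa s_x)-\frac{D\theta^2}b(1-s_x\tilde s_x)+O(\rho^{-2}).$$

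Therefore $G=\varepsilon\Gamma\exp[(\lambda-\lambda_x)\Lambda+o(1)]$. By Eq. (1), $\rho(\lambda-\lambda_x)$ differs by $o(1)$ from $zK(1-s_x\tilde s_x)-hs_x$.

Tilt the conditional law by $r^{s_x\hat S_x}/G$. The contributions of the walkers remain independent, take values in $\{-1,0,1\}$, and vanish with probability at least $3/4$. Since $\alpha^+r$ and $\alpha^-/r$ both equal $b/2+O(1/\rho)$, their sum has mean $O(1)$ and variance $b\Lambda+O(1)$. Its characteristic function is bounded by $e^{-c\rho\omega^2}$ for $|\omega|\le\pi$.

Fourier inversion then shows that each fixed integer has tilted probability $[1+o(1)](2\pi b\Lambda)^{-1/2}$, and that every integer has tilted probability $O(\rho^{-1/2})$. The untilted probability of $-j$ is $Gr^j$ times the tilted one. Summing with the weights $H(-j)$ gives the factor $\frac12+\sum_{j\ge1}r^j=(1+r)/[2(1-r)]$. ∎

**Lemma 5.** *We have $\mathbb P(\mathcal A)\to1$. For every function $F$ of the majorities in $V$,*

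$$\sum_{x\in V}\mathbb E\big[1_{\mathcal A}\Phi_x\,(F(s^x)-F(s))\big]=O(\rho^{-1/2})\,\mathbb E[1_{\mathcal A}\Phi_0]+\text{negligible}.$$

*Proof.* By Lemma 3, irregularity at any time in $[0,T]$ has negligible probability. We say that $x$ *slips* at time $t+1$ if $s_x(t)\ne0$ and $s_x(t+1)\neq s_x(t)$.

*Slips.* In the conditional expectation of $r^{s_x(t)S_x(t+1)}$, a walker at $x$ contributes a factor $b+O(D)$. A walker at a neighbor contributes $1+O(D)$. From a regular state, a slip at $x$ therefore has probability at most $Cb^{n_x}\le e^{-c\rho}$. In the same way, simultaneous slips at $x\ne x'$ have probability at most $Cb^{n_x+n_{x'}}$. By Lemma 3, $\mathbb P(\text{slip at }x)\le e^{o(\rho)}\varepsilon$, and two simultaneous slips have negligible probability.

*Ties.* Suppose $s_x(t)=0$ in a regular state. Then $S_x(t+1)$ differs from a sum of $n_x$ fair spins by at most the number of walkers, at $x$ or its neighbors, whose uniform hopping variable is below $\max D_\pm$. That number is independent of the spins and has mean $O(1)$. So the probability of another tie and the conditional mean of $s_x(t+1)$ are both $O(\rho^{-1/2})$. Stationarity gives

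$$\mathbb P(s_x=0)\le2\,\mathbb P(\text{slip at }x)+\text{negligible}. \tag{6}$$

In particular $\mathbb P(\mathcal A)\to1$.

Simultaneous ties at $x\ne x'$ also have negligible probability. Indeed, they come from two slips, from one tie and one slip, or from two ties that persist. The first two cases are negligible. The third contributes $O(\rho^{-1/2})$ times the probability being estimated, up to a negligible term.

*Earlier disturbances.* Let $\mathcal B$ be the event that a tie or slip occurs in $Q$ during $[0,T]$. Then $\mathbb P(\mathcal B)\le e^{o(\rho)}\varepsilon$. Hence the event that $\mathcal B$ occurs and a node of $V$ slips at time $T+1$ has negligible probability.

The same holds for $\mathcal A\cap\mathcal B\cap\{s_x\hat S_x\le0\}$. To see this, stop at the time $\tau$ of the first slip in $Q$. At that time the real and frozen positions agree within distance $2T-\tau$ of the origin. If the real configuration is regular, Eq. (4) shows that the conditional mean frozen populations $\bar n_y$ at time $T$ lie in $[c_0\rho/2,9\rho]$ near $V$. Independence of the frozen walkers then bounds the conditional expectation of $r^{s_x\hat S_x}$ by $Ce^{-\lambda\bar n_x}\le e^{-c\rho}$.

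*Balance.* Extend $F$ to ties by making it affine in each variable. Stationarity gives $\mathbb E[F(s(T+1))-F(s(T))]=0$. We split this expectation according to $\mathcal B$.

On $\mathcal B$, outside negligible events, the only possible change in $V$ is the resolution of a single tie. Since $F$ is affine, this contributes $O(\rho^{-1/2})\,\mathbb P(s_0=0)$.

On $\mathcal B^c$, we have $s(T)=s(0)$ in $Q$, and the real and frozen spin sums agree in $V$. Outside a negligible event, the change of $F$ is $\sum_xH(s_x\hat S_x)[F(s^x)-F(s)]$. By the preceding estimates, we may replace $\mathcal B^c$ by $\mathcal A$ at negligible cost.

The same replacement in Eq. (6) gives $\mathbb P(s_0=0)\le4\,\mathbb E[1_{\mathcal A}\Phi_0]+\text{negligible}$, which completes the proof. ∎

### Identification of the stationary state

Let $\gamma_N=N/(N-\lambda)$. We first show that

$$\mathbb E\Gamma^2\le C,\qquad1/\Gamma\ \text{is tight},\qquad\Lambda/\rho-\gamma_N\to0\ \text{in probability}. \tag{7}$$

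*Small lattices.* Lemma 1 shows that $v$ is constant up to $O(T^{-1/3})$, and Eq. (4) gives $\sum_yv(y)D/a_y=1$. Thus $Nv=1+\kappa\bar s+O(\rho^{-2})$. On $\mathcal A$ we obtain

$$\Gamma=\exp[\gamma_Nh\bar s+o(1)],\qquad\Lambda/\rho=\gamma_N+o(1). \tag{8}$$

This proves Eq. (7).

*Large lattices.* Here $\rho\max v\to0$. On $\mathcal A$ it follows that $\Lambda=v\cdot n+o(1)$ and $\Gamma=\exp[-\lambda(v\cdot n-\rho)+o(1)]$. With $g=k^T1_0$, write

$$v\cdot n-\rho=(g\cdot n-\rho)+(v-g)\cdot(n-\rho)+\rho\Big(\sum_yv(y)-1\Big).$$

The first term is controlled by Lemma 2. The last term is $O(\rho\kappa)=O(1)$ by Eq. (4).

For the middle term, Lemma 1 gives $\|v-g\|_1\le C\rho^{-4/5}$. So this term is $O(\rho^{1/5})$ on $\mathcal A$. By Lemma 3 it is $o(1)$ outside an event of probability $e^{-c\sqrt\rho}$. Its exponential moments on $\mathcal A$ are therefore bounded. Hence $v\cdot n-\rho$ is tight, and the Cauchy–Schwarz inequality gives $\mathbb E\Gamma^2\le C$. This proves Eq. (7).

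Now insert Lemma 4 in Lemma 5 and divide by $\varepsilon/\sqrt\rho$. Equation (7) supplies uniform integrability, and we obtain

$$\mathbb E\big[\Gamma\,\mathcal L_{\gamma_NK,\,\gamma_Nh}F(s)\big]\to0\qquad\text{for every local }F. \tag{9}$$

Pass to a subsequence along which the law of $s$ converges to $\nu$, and its reweighting by $\Gamma/\mathbb E\Gamma$ converges to $\tilde\nu$. Neither limit charges ties.

**Part (a).** By Eq. (9), $\tilde\nu$ is stationary for an irreducible finite chain. It is therefore the Ising law with parameters $(\gamma_NK,\gamma_Nh)$. By Eq. (8), $\nu\propto e^{-\gamma_Nh\bar s}\,\tilde\nu$. This changes the field to $\gamma_Nh(1-1/N)$, as claimed.

**Part (b).** Now $\gamma_N\to1$. If $\Gamma$ is constructed about another fixed node, Eq. (5) shows that it changes by a factor $1+o(1)$ with probability tending to one. By Eq. (7) the difference tends to zero in mean. Thus $\tilde\nu$ is translation invariant, and Eq. (9) and (I1) show that it is a Gibbs state.

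For every local event $\mathcal E$ and every $u>0$,

$$\nu(\mathcal E)\le\limsup\mathbb P(\Gamma<u)+C\tilde\nu(\mathcal E)/u .$$

By approximation this holds for all events, so tightness of $1/\Gamma$ gives $\nu\ll\tilde\nu$. By (I2), $\tilde\nu$ is a mixture of at most two ergodic Gibbs states. A translation-invariant law that is absolutely continuous with respect to such a mixture is a mixture of the same states. Hence $\nu$ is a Gibbs state.

**Part (c).** Given $(n,s)$, the magnetization after the reaction has mean $\theta\sum_xn_xs_x/W$ and variance at most $1/W$. Diffusion does not change it. Finally,

$$\mathbb E\Big|\sum_xn_xs_x/W-\bar s\Big|\le\mathbb E|n_0/\rho-1|\to0,$$

by Lemma 3 and $\mathbb En_0=\rho$. ∎

## IV. Conclusions

At high density and slow diffusion, the stationary DMV model reduces to the Ising model with

$$K=\frac{(1-2q)^2\rho D}{4d\sqrt{q(1-q)}},\qquad 
h=\Big[1-2\sqrt{q(1-q)}\Big](1-2q)\,\rho\,\frac{D_--D_+}{D_-+D_+}.$$

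With inversion symmetry, this gives the asymptotic threshold (3) for every noise value and every $d\ge2$. On the square lattice it also gives the limiting order parameter in closed form. When the symmetry is broken, the slower opinion dominates, and there are fixed parameters at which it does so in the thermodynamic limit.

The Theorem is asymptotic. For fixed $D_+=D_-$, we have not proved that order survives as $L\to\infty$, nor have we determined the critical exponents. The result is thus compatible with the crossover to a different three-dimensional class predicted in Ref. [5]. It also does not cover sequential updating within a node, or the values $D_\pm\approx0.5$ at which Ref. [1] found the faster opinion to dominate. If that observation holds for the synchronous rule, the winner must change between the two regimes, and locating this change is an open problem.

## References

1. J. R. S. Lima, F. W. S. Lima, T. F. A. Alves, G. A. Alves, and A. Macedo-Filho, Phys. Rev. E **105**, 034105 (2022). Quoted values are from arXiv:2108.12309.
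2. M. J. de Oliveira, J. Stat. Phys. **66**, 273 (1992).
3. G. Grinstein, C. Jayaprakash, and Y. He, Phys. Rev. Lett. **55**, 2527 (1985).
4. F. Schmüser, W. Just, and H. Kantz, arXiv:nlin/0002035.
5. M. Scandolo, J. Pausch, M. E. Cates, and L. Di Carlo, arXiv:2607.02661; M. Scandolo and L. Di Carlo, arXiv:2607.02667.
6. J. Ding and F. Huang, arXiv:2501.16202.
7. J. Dockery, V. Hutson, K. Mischaikow, and M. Pernarowski, J. Math. Biol. **37**, 61 (1998).
8. D. A. Kessler and L. M. Sander, Phys. Rev. E **80**, 041907 (2009).
9. S. Pigolotti and R. Benzi, Phys. Rev. Lett. **112**, 188102 (2014).
10. M. J. Schnitzer, Phys. Rev. E **48**, 2553 (1993).
11. R. Holley, Commun. Math. Phys. **23**, 87 (1971); T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chaps. I and IV.
12. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 3.
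13. M. Aizenman, H. Duminil-Copin, and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).
14. T. Bodineau, Probab. Theory Relat. Fields **135**, 153 (2006); A. Raoufi, Ann. Probab. **48**, 760 (2020).
15. A. M. Ferrenberg, J. Xu, and D. P. Landau, Phys. Rev. E **97**, 043301 (2018).
16. C. N. Yang, Phys. Rev. **85**, 808 (1952).
17. F. Camia, C. Garban, and C. M. Newman, Probab. Theory Relat. Fields **160**, 175 (2014).
18. J. A. Cañizo, L. Desvillettes, and K. Fellner, arXiv:1304.4040.
19. V. Bansaye, A. Moussa, and F. Muñoz-Hernández, arXiv:2109.07146.
20. F. Nazarov and S. Treil, St. Petersburg Math. J. **8**, 721 (1997).
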